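\documentclass[12pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{per}[thm]{Question}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\tp}{\mathit{top}\,}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{Partitions of topological spaces and sharp examples\\ of size $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Komj\'ath and Weiss proved that a regular space $X$ of character $<\bb$ with $X\rightarrow(\tp\omega+1)^1_\omega$ satisfies $X\rightarrow(\tp\alpha)^1_\omega$ for all $\alpha<\omega_1$. We show in ZFC that at character $\bb$ this breaks down at every level, and already in size $\aleph_1$: for each $1<\alpha<\omega_1$ there is a zero-dimensional space $X$ of size $\aleph_1$ and character $\bb$ such that $X\rightarrow(\tp\omega^\alpha)^1_\omega$ and $X$ has no copy of $\omega^\alpha+1$. The earlier examples treat $\alpha=2$, and either have size continuum or need hypotheses beyond ZFC. We also extend the Komj\'ath--Weiss theorem to Hausdorff spaces, and determine all the countable ordinals at which the partition relation of a Hausdorff space can first fail.
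\end{abstract}

\section{Introduction}

In the partition calculus of topological spaces one looks for homogeneous sets with a prescribed topology; an account of the area is given in \cite{Weiss}. This paper deals with colorings of points by infinitely many colors, where the homogeneous set is to be a countable ordinal with its order topology.

\begin{definition}
For a space $X$, an ordinal $\alpha$ and a cardinal $\kappa$, we write
$$X\rightarrow(\tp\alpha)^1_\kappa$$
if every coloring $c:X\rightarrow\kappa$ is constant on some subspace homeomorphic to $\alpha$.
\end{definition}

Our starting point is a theorem of P. Komj\'ath and W. Weiss. A gap in its first proof was repaired by R. Carvalho, G. Fernandes and L. Junqueira in \cite{CFJ}. Here $\bb$ is the least size of a subset of ${}^\omega\omega$ that is unbounded under eventual domination.

\begin{thm}[{\cite[Theorem 1]{KW}, \cite{CFJ}}]\label{KWthm}
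If $X$ is regular, $\chi(X)<\bb$ and $X\rightarrow(\tp\omega+1)^1_\omega$, then $X\rightarrow(\tp\alpha)^1_\omega$ for every $\alpha<\omega_1$.
\end{thm}

The bound on the character was shown to be necessary in \cite[Theorem 4]{KW}, where $\diamondsuit$ gives a space of size and character $\aleph_1$ for which the relation holds at $\omega+1$ and fails at $\omega^2+1$. In \cite{CFJ} such a space is obtained in a model of $\neg CH$, by means of the principle $\clubsuit_F$. The strongest examples known to us are due to Carvalho and A. Rinot.

\begin{thm}[{\cite[Theorems A and B]{CR}}]\label{CRthm}
There is a zero-dimensional space $X$ of size $2^{\aleph_0}$ and character $\bb$ such that $X\rightarrow(\tp\omega+1)^1_\omega$ and $X$ has no copy of $\omega^2+1$. After adding Cohen reals, there is such a space of size $\aleph_1$.
\end{thm}

This leaves two problems. One is whether size $\aleph_1$ can be reached in ZFC. The other is whether the restriction on the character becomes unnecessary once we start from an ordinal larger than $\omega+1$. Our main theorem settles both.

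\begin{thm}\label{main}
For every ordinal $\alpha$ with $1<\alpha<\omega_1$ there is a zero-dimensional space $X$ with $|X|=\aleph_1$ and $\chi(X)=\bb$ such that $X\rightarrow(\tp\omega^\alpha)^1_\omega$ and $X$ has no copy of $\omega^\alpha+1$.
\end{thm}

Neither cardinal can be lowered: a countable space has an injective coloring, and a smaller character is excluded by Theorem \ref{KWthm}. The earlier examples attach one convergent sequence to each point, and need the resulting ladder graph to be uncountably chromatic. On $\omega_1$ there is no such graph under $MA_{\aleph_1}$ \cite{HM}. We attach to each point an increasing chain of $\bb$ ladders, and find monochromatic sequences at places of countable cofinality in the chain.

In Section \ref{Haus} we prove Theorem \ref{KWthm} for Hausdorff spaces, by a modification of the known argument, and show that it is false for $T_1$ spaces. We also find an implication that holds with no bound on the character.

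In Section \ref{Lad} we develop a way of refining an ultrametric topology, at the cost of character $\bb$, so that only compact sets of a prescribed kind survive.

In Section \ref{Ex} we prove Theorem \ref{main}, together with a version for any infinite number $\kappa$ of colors, in size $2^\kappa$. It follows (Corollary \ref{spectrum}) that a countable ordinal is the first point of failure of the relation for some nonempty Hausdorff space if and only if it is of the form $\omega^\alpha+1$, or of the form $\omega^\alpha$ with $\alpha$ a limit ordinal.

\section{Sequential derivatives and Hausdorff spaces}\label{Haus}

Throughout the paper $\kappa$ is an infinite cardinal, zero-dimensional spaces are Hausdorff, and limit ordinals are nonzero. A \emph{class} of a coloring is the preimage of one color. We write $A^{(\gamma)}$ for the $\gamma$-th Cantor--Bendixson derivative of the subspace $A$, and use these standard facts freely:
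\begin{itemize}
\item if $A\subseteq B$, then $A^{(\gamma)}\subseteq B^{(\gamma)}$;
\item if $O$ is open, then $(A\cap O)^{(\gamma)}=A^{(\gamma)}\cap O$;
\item if $A$ and $B$ are closed, then $(A\cup B)^{(\gamma)}=A^{(\gamma)}\cup B^{(\gamma)}$.
\end{itemize}

\begin{definition}
For $\gamma<\omega_1$, a \emph{$\gamma$-set with top $x$} is a countable compact Hausdorff space $K$ with $K^{(\gamma)}=\{x\}$.
\end{definition}

A $0$-set is a singleton. For $\gamma>0$, the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS} says that the $\gamma$-sets are exactly the copies of $\omega^\gamma+1$. The top of a $\gamma$-set has a countable base of clopen neighborhoods, and each of them is again a $\gamma$-set with the same top.

For each $0<\gamma<\omega_1$ fix a nondecreasing sequence $\langle\gamma[k]:k<\omega\rangle$ with $\gamma=\sup_k(\gamma[k]+1)$, constant if $\gamma$ is a successor.

\begin{lemma}\label{glue}
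Let $X$ be Hausdorff and $0<\gamma<\omega_1$. For $k<\omega$ let $K_k\subseteq X$ be a $\gamma[k]$-set, and suppose that the $K_k$ are pairwise disjoint and open in $E=\bigcup_kK_k$. Then $E$ is a copy of $\omega^\gamma$. If $x\in X\setminus E$ and every neighborhood of $x$ includes all but finitely many $K_k$, then $E\cup\{x\}$ is a $\gamma$-set with top $x$.
\end{lemma}

\begin{proof}
Let $\sigma_k=\sum_{l<k}\omega^{\gamma[l]}$. The interval $(\sigma_k,\sigma_{k+1}]$ is a clopen $\gamma[k]$-set, and these intervals partition $\omega^\gamma\setminus\{0\}$, which is a copy of $\omega^\gamma$. Under the second hypothesis $E\cup\{x\}$ is compact, so it is the one-point compactification of $E$.
\end{proof}

\begin{definition}
A \emph{derivative} on a set $X$ is a $\subseteq$-monotone map $d:\mathcal P(X)\rightarrow\mathcal P(X)$ with $d(Y)\subseteq Y$ for all $Y$. Its iterates are $d^0(Y)=Y$, $d^{\beta+1}(Y)=d(d^\beta(Y))$, and $d^\gamma(Y)=\bigcap_{\beta<\gamma}d^\beta(Y)$ for limit $\gamma$.
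\end{definition}

The next lemma isolates the counting argument of \cite{KW} and \cite{CFJ}.

\begin{lemma}\label{levels}
Let $d$ be a derivative on $X$, and suppose that every coloring $X\rightarrow\kappa$ has a class $Y$ with $d(Y)\neq\emptyset$. Then, for each $\gamma<\omega_1$, every such coloring has a class $Y$ with $d^\gamma(Y)\neq\emptyset$.
\end{lemma}

\begin{proof}
If $d^\gamma(Y)=\emptyset$ for all classes $Y$, then the sets $R=d^\beta(Y)\setminus d^{\beta+1}(Y)$, with $Y$ a class and $\beta<\gamma$, partition $X$ into at most $\kappa$ pieces. Each of them satisfies $d(R)\subseteq R\cap d^{\beta+1}(Y)=\emptyset$, contrary to the hypothesis.
\end{proof}

We now remove regularity from Theorem \ref{KWthm}. We keep the sequential derivative of \cite{CFJ} and the domination argument of \cite{KW}, and let compactness take the place of regularity.

\begin{thm}\label{pump}
Let $X$ be a Hausdorff space such that $\chi(x,C)<\bb$ whenever $x\in C\subseteq X$ and $C$ is countable. If $X\rightarrow(\tp\omega+1)^1_\kappa$, then $X\rightarrow(\tp\alpha)^1_\kappa$ for every $\alpha<\omega_1$.
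\end{thm}

\begin{proof}
Let $d(Y)$ be the set of points of $Y$ that are limits of injective sequences from $Y$. This derivative satisfies the hypothesis of Lemma \ref{levels}. So it suffices to show, by induction on $\gamma<\omega_1$, that each $x\in d^{\gamma+1}(Y)$ is the top of a $\gamma$-set included in $Y$.

The case $\gamma=0$ is trivial. For $\gamma>0$, take an injective sequence $\langle x_k:k<\omega\rangle$ in $d^\gamma(Y)\setminus\{x\}$ converging to $x$. Separate $x_k$ from the compact set $\{x\}\cup\{x_l:l>k\}$ by disjoint open sets $G_k\ni x_k$ and $G'_k$. The open sets $O_k=G_k\cap\bigcap_{l<k}G'_l$ are pairwise disjoint, contain $x_k$ and omit $x$. Since $x_k\in d^{\gamma[k]+1}(Y)$, there is a $\gamma[k]$-set $K_k\subseteq Y\cap O_k$ with top $x_k$. Let $\langle K_{k,m}:m<\omega\rangle$ be a decreasing clopen base at $x_k$ in $K_k$.

Let $\mathcal B$ be an open base at $x$, of size $<\bb$, in the countable space $\{x\}\cup\bigcup_kK_k$. Each $U\in\mathcal B$ contains almost all $x_k$, so there is $g_U\in{}^\omega\omega$ with $K_{k,g_U(k)}\subseteq U$ for almost all $k$. Choose $g$ eventually dominating every $g_U$. By Lemma \ref{glue}, $\{x\}\cup\bigcup_kK_{k,g(k)}$ is a $\gamma$-set with top $x$.
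\end{proof}

The separation axiom cannot be lowered to $T_1$.

\begin{prop}
There is a first countable $T_1$ space $X$ such that $X\rightarrow(\tp\omega+1)^1_\omega$ and $X$ has no copy of $\omega\cdot2+1$.
\end{prop}

\begin{proof}
Give $\omega_1$ the topology in which the sets $(\beta+1)\setminus a$, for finite $a\subseteq\beta$, form a base at $\beta$. It is first countable and $T_1$. Every subset of order type $\omega+1$ is a copy of $\omega+1$, and an uncountable class contains such a subset. Suppose that $\beta<\beta'$ are both nonisolated in a subspace $Y$. Every neighborhood of $\beta$ contains infinitely many points of $Y\cap\beta$, and every neighborhood of $\beta'$ contains all but finitely many of them. Hence $Y$ is not Hausdorff.
\end{proof}

We close the section with the implication that does not depend on the character.

\begin{prop}\label{step}
If $X$ is Hausdorff, $\gamma<\omega_1$ and $X\rightarrow(\tp\omega^\gamma+1)^1_\kappa$, then $X\rightarrow(\tp\omega^{\gamma+1})^1_\kappa$.
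\end{prop}

\begin{proof}
Fix a coloring. Some class $Y$ has infinitely many points that are tops of $\gamma$-sets included in $Y$. Otherwise we could give each such point, in every class, a new color of its own, and obtain a coloring by $\kappa$ colors with no monochromatic copy of $\omega^\gamma+1$.

Let $\mathcal K_0$ be an infinite family of $\gamma$-sets in $Y$ with distinct tops. Given such a family $\mathcal K_n$, choose two of its members and disjoint open neighborhoods $O,O'$ of their tops. Every $K\in\mathcal K_n$ is the union of the closed sets $K\setminus O$ and $K\setminus O'$, so one of these is a $\gamma$-set with the same top as $K$. By symmetry, assume that $K\setminus O$ has this property for infinitely many $K$, and let $\mathcal K_{n+1}$ consist of these sets $K\setminus O$. Put $O_n=O$, and shrink the chosen member whose top is in $O$ to a $\gamma$-set $K_n\subseteq O_n$.

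Then $K_m\cap O_n=\emptyset$ for $m>n$. So the $K_n$ are pairwise disjoint, and $K_n$ is the trace on their union of the open set $O_n\setminus\bigcup_{l<n}K_l$. By Lemma \ref{glue}, the union is a copy of $\omega^{\gamma+1}$.
\end{proof}

\section{Ladders and refinements of ultrametric topologies}\label{Lad}

Recall that $\bb$ is regular and uncountable, and that there is an unbounded sequence $\langle f_\zeta:\zeta<\bb\rangle$ of strictly increasing functions in ${}^\omega\omega$ such that $f_\xi$ eventually dominates $f_\zeta$ whenever $\zeta<\xi$; see \cite{Blass}. We fix such a sequence. It has the following well-known property.
\begin{itemize}
\item[$(*)$] If $N\subseteq\omega$ is infinite and $g:N\rightarrow\omega$, then there is $\zeta<\bb$ such that $g(n)<f_\zeta(n)$ for infinitely many $n\in N$.
\end{itemize}
Indeed, otherwise $n\mapsto g(\min(N\setminus n))$ would eventually dominate every $f_\zeta$.

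In this section $Z$ is a subset of ${}^\omega\lambda$ for some infinite cardinal $\lambda$. For distinct $x,y\in Z$ let $\Delta(x,y)=\min\{n:x(n)\neq y(n)\}$, and put
$$B_n(x)=\{y\in Z:y\res n=x\res n\},\qquad A_n(x)=B_n(x)\setminus B_{n+1}(x).$$
The balls $B_n(x)$ generate the \emph{metric topology}. Topological terms refer to it unless another topology is named. For $y\neq x$, the set
$$C(x,y)=B_{\Delta(x,y)+1}(y)$$
is called a \emph{cell at $x$}. The cells at $x$ partition $Z\setminus\{x\}$ into clopen sets, and each of them lies in a single $A_n(x)$.

\begin{definition}
A \emph{constraint} on $Z$ is a sequence $\mathcal V=\langle\mathcal V_x:x\in Z\rangle$, where each $\mathcal V_x$ is a family of at most $\bb$ closed sets containing $x$. A set $E\subseteq Z$ \emph{obeys} $\mathcal V$ if for all $x\in E$ and $V\in\mathcal V_x$ there is $n$ with $E\cap B_n(x)\subseteq V$.
\end{definition}

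The sets in $\mathcal V_x$ need not be open anywhere. We thicken them at rates given by the $f_\eta$, extending the way in which an unbounded family is used in \cite{CR}.

\begin{thm}\label{refine}
For every constraint $\mathcal V$ there is a zero-dimensional topology $\tau_{\mathcal V}$ on $Z$, of character at most $\bb$ and finer than the metric topology, such that the two topologies agree on a set $E$ if and only if $E$ obeys $\mathcal V$. In particular, every $\tau_{\mathcal V}$-compact set obeys $\mathcal V$.
\end{thm}

\begin{proof}
For $x\in Z$, $V\in\mathcal V_x$ and $\eta<\bb$, let
$$U(x,V,\eta)=\{x\}\cup\{z\in Z\setminus\{x\}:V\cap B_{f_\eta(\Delta(x,z))+1}(z)\neq\emptyset\}.$$
This set includes $V$. If $z\in A_n(x)$, then the ball $B_{f_\eta(n)+1}(z)$ lies in $A_n(x)$, and it is either included in $U(x,V,\eta)$ or disjoint from it. Hence $U(x,V,\eta)$ is closed and $U(x,V,\eta)\setminus\{x\}$ is open.

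Let $\tau_{\mathcal V}$ be generated by the balls and all the sets $U(x,V,\eta)$. These generators are $\tau_{\mathcal V}$-clopen, so the topology is zero-dimensional. If $x\in U(x',V',\eta')$ and $x'\neq x$, then $U(x',V',\eta')$ includes a ball around $x$. So the finite intersections of the sets $B_n(x)$ and $U(x,V,\eta)$ form a base at $x$, of size at most $\bb$.

If $E$ obeys $\mathcal V$ and $x\in E$, then each of these basic sets includes some $E\cap B_n(x)$. Thus the topologies agree on $E$.

Conversely, suppose that $x\in E$ and $V\in\mathcal V_x$ witness that $E$ does not obey $\mathcal V$. There are an infinite $N\subseteq\omega$ and points $z_n\in(E\cap A_n(x))\setminus V$ for $n\in N$. As $V$ is closed, we can choose $g(n)$ with $B_{g(n)}(z_n)\cap V=\emptyset$. By $(*)$ there is $\eta$ such that $z_n\notin U(x,V,\eta)$ for infinitely many $n\in N$. So $\langle z_n:n\in N\rangle$ converges to $x$ in the metric topology and not in $\tau_{\mathcal V}$.

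The last assertion holds because a continuous bijection from a compact space onto a Hausdorff space is a homeomorphism.
\end{proof}

Next we build the closed sets that will go into the constraints. Until the end of the section, fix $0<\alpha<\omega_1$ and an injection $\iota:\alpha\rightarrow\omega$.

\begin{definition}
A \emph{ladder system} on $Z$ is a sequence $F=\langle F(x):x\in Z\rangle$ such that $F(x)\subseteq Z\setminus\{x\}$ and $F(x)$ meets each cell at $x$ in a finite set. By recursion on $\gamma\leq\alpha$, define
$$L_F^\gamma(x)=\{x\}\cup\bigcup\{L_F^\beta(y)\cap C(x,y):y\in F(x),\ \beta<\gamma,\ \iota(\beta)\leq\Delta(x,y)\}.$$
For $\eta<\bb$, define
$$M_{F,\eta}(x)=\bigcup_{k<\omega}\big(L_F^{\alpha[k]}(x)\cap B_{f_\eta(k)}(x)\big).$$
\end{definition}

Note that $L^\gamma_F(x)$ increases with $\gamma$.

\begin{lemma}\label{basic}
Let $F$ and $G$ be ladder systems, $x\in Z$, $\gamma\leq\alpha$ and $\eta<\bb$.
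\begin{enumerate}
\item $L_F^\gamma(x)$ is closed, and $(L_F^\gamma(x))^{(\gamma)}\subseteq\{x\}$.
\item $M_{F,\eta}(x)$ is closed and contains $x$. If $\gamma<\alpha$, it includes $L^\gamma_F(x)\cap B_n(x)$ for some $n$.
\item If $F(y)\cap B_m(y)\subseteq G(y)$ for all $y\in Z$, then $L_F^\gamma(x)\cap B_m(x)\subseteq L_G^\gamma(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $\gamma$. If $C$ is a cell at $x$, then $L_F^\gamma(x)\cap C$ is a finite union of sets $L_F^\beta(y)\cap C$ with $\beta<\gamma$. Each of these is closed and has empty $(\beta+1)$-th derivative. So $L_F^\gamma(x)\cap C$ is closed and has empty $\gamma$-th derivative. This suffices, since the cells are open and cover $Z\setminus\{x\}$.

(2) Each cell at $x$ meets only finitely many of the closed sets whose union is $M_{F,\eta}(x)$, and all of them contain $x$. For the second assertion, take $k$ with $\gamma\leq\alpha[k]$ and let $n=f_\eta(k)$.

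(3) Again we use induction. Let $z\in B_m(x)$ belong to $L_F^\beta(y)\cap C(x,y)$, where $y$ and $\beta$ are as in the definition of $L_F^\gamma(x)$. Then $\Delta(x,y)=\Delta(x,z)\geq m$, so $y\in G(x)$ and $z\in B_m(y)$. Hence $z\in L_G^\beta(y)\cap C(x,y)\subseteq L_G^\gamma(x)$.
\end{proof}

The following lemma will be used to exclude copies of $\omega^\alpha+1$.

\begin{lemma}\label{upper}
Let $F$ be a ladder system, $x\in Z$ and $K\subseteq Z$. Suppose that $N\subseteq\omega$ is infinite and $x_k\in K^{(\alpha[k])}\setminus\{x\}$ for $k\in N$. Then there is $\eta<\bb$ such that $K\cap C(x,x_k)\not\subseteq M_{F,\eta}(x)$ for infinitely many $k\in N$.
\end{lemma}

\begin{proof}
By $(*)$, choose $\eta$ with $\Delta(x,x_k)<f_\eta(k)$ for infinitely many $k\in N$. Fix such a $k$ and let $C=C(x,x_k)$. For $l\geq k$, the ball $B_{f_\eta(l)}(x)$ misses $C$. Thus $M_{F,\eta}(x)\cap C\subseteq L_F^{\alpha[k]}(x)\cap C$, and the latter set has empty $\alpha[k]$-th derivative by Lemma \ref{basic}(1). On the other hand, $x_k\in(K\cap C)^{(\alpha[k])}$.
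\end{proof}

To produce copies of $\omega^\alpha$ we use the derivative associated with a ladder system.

\begin{definition}
For a ladder system $H$, let
$$d_H(Y)=\{x\in Y:H(x)\cap Y\text{ accumulates at }x\}.$$
We say that $H$ is \emph{compatible} with a constraint $\mathcal V$ if for all $x\in Z$, $V\in\mathcal V_x$ and $\gamma<\alpha$ there is $n$ with $L_H^\gamma(x)\cap B_n(x)\subseteq V$.
\end{definition}

\begin{lemma}\label{lower}
If $H$ is compatible with $\mathcal V$ and $d_H^\alpha(Y)\neq\emptyset$, then $Y$ contains a copy of $\omega^\alpha$ in the topology $\tau_{\mathcal V}$.
\end{lemma}

\begin{proof}
We show by induction on $\gamma\leq\alpha$ that every $x\in d_H^\gamma(Y)$ is the top of a $\gamma$-set $K\subseteq Y\cap L_H^\gamma(x)$, in the metric topology, such that
\begin{equation}\label{local}
\forall z\in K\setminus\{x\}\ \ \exists\beta<\gamma\ \ \exists n<\omega\quad K\cap B_n(z)\subseteq L_H^\beta(z).
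\end{equation}
For $\gamma=0$ take $K=\{x\}$. Let $\gamma>0$. Since $x\in d_H^{\gamma[k]+1}(Y)$ for every $k$, we can choose $y_k\in H(x)\cap d_H^{\gamma[k]}(Y)$ so that the numbers $\Delta(x,y_k)$ are strictly increasing and $\Delta(x,y_k)\geq\iota(\gamma[k])$. Let $K_k$ be the intersection of $C(x,y_k)$ with the set given by the induction hypothesis for $y_k$ and $\gamma[k]$.

By Lemma \ref{glue}, $K=\{x\}\cup\bigcup_kK_k$ is a $\gamma$-set with top $x$, and it is included in $Y\cap L_H^\gamma(x)$ by the definition of $L_H^\gamma(x)$. Moreover $K\cap C(x,y_k)=K_k$. So \eqref{local} holds at $y_k$ with $\beta=\gamma[k]$, and at the other points of $K_k$ by the induction hypothesis.

Now take $\gamma=\alpha$. In the metric topology $K\setminus\{x\}$ is a copy of $\omega^\alpha$. It obeys $\mathcal V$, by \eqref{local} and compatibility. By Theorem \ref{refine}, it is also a copy of $\omega^\alpha$ in $\tau_{\mathcal V}$.
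\end{proof}

\section{The examples of character $\bb$}\label{Ex}

We will prove a stronger form of Theorem \ref{main}.

\begin{thm}\label{stat}
Let $0<\alpha<\omega_1$. There is a zero-dimensional topology of character at most $\bb$ on the set of countable limit ordinals in which every stationary set contains a copy of $\omega^\alpha$, while there is no copy of $\omega^\alpha+1$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{stat}]
Every coloring by countably many colors has a stationary class, so the space $X$ of Theorem \ref{stat} satisfies $X\rightarrow(\tp\omega^\alpha)^1_\omega$. For $\alpha>1$ this implies $X\rightarrow(\tp\omega+1)^1_\omega$, and Theorem \ref{pump} rules out $\chi(X)<\bb$.
\end{proof}

We now describe the space, with $\alpha$ and $\iota$ fixed as in Section \ref{Lad}. The underlying metric space is of the kind introduced by A.~H. Stone \cite{Stone}. For each countable limit ordinal choose a strictly increasing $\omega$-sequence cofinal in it, and let $Z\subseteq{}^\omega\omega_1$ be the set of chosen sequences. Then $h(x)=\sup_nx(n)$ is a bijection from $Z$ onto the countable limit ordinals. We call $S\subseteq Z$ stationary if $h[S]$ is, and write $y\prec x$ for $h(y)<h(x)$. The set
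$$P(x)=\{y\in Z:h(y)\leq h(x)\}$$
is countable. It is also closed: if $y\notin P(x)$, then $y(n)\geq h(x)$ for some $n$, and $B_{n+1}(y)$ misses $P(x)$.

Fix injections $e_x:P(x)\setminus\{x\}\rightarrow\omega$. For $\zeta<\bb$ define
\begin{align*}
F_\zeta(x)&=\{y\prec x:e_x(y)\leq f_\zeta(\Delta(x,y))\},\\
W_\zeta(x)&=\bigcup\{C(x,y):y\in F_\zeta(x)\}.
\end{align*}
The sets $F_\zeta(x)$ are modeled on those used by S. Todor\v cevi\'c \cite{Tod} in his constructions from $\bb=\omega_1$. Each $F_\zeta(x)\cap A_n(x)$ is finite. So $F_\zeta$ is a ladder system, and the open set $W_\zeta(x)$ includes only finitely many cells from each $A_n(x)$. If $\zeta\leq\xi$, then there is $m$ such that
\begin{equation}\label{mono}
F_\zeta(y)\cap B_m(y)\subseteq F_\xi(y)\quad\text{and}\quad W_\zeta(y)\cap B_m(y)\subseteq W_\xi(y)\qquad\text{for all }y\in Z.
\end{equation}
Indeed, any $m$ with $f_\zeta(n)\leq f_\xi(n)$ for all $n\geq m$ will do. Finally, let
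\begin{align*}
V_{\zeta,\eta}(x)&=M_{F_\zeta,\eta}(x)\cup(Z\setminus W_\zeta(x)),\\
\mathcal V_x&=\{P(x)\}\cup\{V_{\zeta,\eta}(x):\zeta,\eta<\bb\}.
\end{align*}
By Lemma \ref{basic}(2), $\mathcal V$ is a constraint. Our space is $(Z,\tau_{\mathcal V})$. Note that $V_{\zeta,\eta}(x)$ imposes a restriction only inside the cells that meet $F_\zeta(x)$.

\begin{lemma}\label{nocopy}
The space $(Z,\tau_{\mathcal V})$ has no copy of $\omega^\alpha+1$.
\end{lemma}

\begin{proof}
Suppose that $K$ is an $\alpha$-set with top $x$ in $\tau_{\mathcal V}$. By Theorem \ref{refine}, $K$ obeys $\mathcal V$ and carries the metric topology. Every $K^{(\alpha[k])}$ accumulates at $x$, and $P(x)\in\mathcal V_x$. So we can choose $x_k\in K^{(\alpha[k])}$ with $x_k\prec x$ and with $n_k=\Delta(x,x_k)$ strictly increasing.

Apply $(*)$ to the function $n_k\mapsto e_x(x_k)$ to get $\zeta$ such that $N=\{k:x_k\in F_\zeta(x)\}$ is infinite. By Lemma \ref{upper}, there is $\eta$ such that, for infinitely many $k\in N$, the set $K\cap C(x,x_k)$ has a point $z_k\notin M_{F_\zeta,\eta}(x)$. These points lie in $W_\zeta(x)$, hence outside $V_{\zeta,\eta}(x)$. Since $\Delta(x,z_k)=n_k$, this contradicts the fact that $K$ obeys $\mathcal V$.
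\end{proof}

For the positive relation we need one more derivative.

\begin{definition}
For $S\subseteq Z$, let $D(S)$ be the set of $x\in S$ such that, for infinitely many $n$, the set $S\cap P(x)$ meets infinitely many of the cells at $x$ included in $A_n(x)$.
\end{definition}

\begin{lemma}\label{press}
For all $S\subseteq Z$ and $\gamma<\omega_1$, the set $S\setminus D^\gamma(S)$ is nonstationary.
\end{lemma}

\begin{proof}
A countable union of nonstationary sets is nonstationary, so it is enough to treat $\gamma=1$. Suppose that $S\setminus D(S)$ is stationary. Then it has a stationary subset $T$ for which there is a single $m$ such that
\begin{equation}\label{finite}
\{y(n):y\in S\cap P(x),\ y\res n=x\res n\}\text{ is finite for all }x\in T\text{ and }n\geq m.
\end{equation}
Since $x(i)<h(x)$, after $m$ applications of Fodor's lemma we may assume that $x\res m$ is the same for all $x\in T$.

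As $h[T]$ is unbounded in $\omega_1$, there is a least $n$ such that $\{x\res(n+1):x\in T\}$ is uncountable, and $n\geq m$. By minimality, there is $s\in{}^n\omega_1$ such that $\{x(n):x\in T,\ x\res n=s\}$ is uncountable. Choose $y_i\in T$ extending $s$, for $i<\omega$, with the values $y_i(n)$ distinct. Then choose $x\in T$ extending $s$ with $y_i\prec x$ for all $i$. This contradicts \eqref{finite}.
\end{proof}

The next lemma is the central step. Closing off at an ordinal of countable cofinality below $\bb$ is an idea from the theory of almost disjoint refinements; see \cite{BV} and \cite{BDS}.

\begin{lemma}\label{gap}
If $D^\alpha(S)\neq\emptyset$, then there is a ladder system $H$ compatible with $\mathcal V$ such that $d_H^\alpha(S)\neq\emptyset$.
\end{lemma}

\begin{proof}
Fix $x^*\in D^\alpha(S)$. For $\beta\leq\alpha$ let $S_\beta=D^\beta(S)\cap P(x^*)$, and consider the countable set
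$$I=\{(x,\beta):\beta<\alpha,\ x\in S_{\beta+1}\}.$$

Let $(x,\beta)\in I$ and $\zeta<\bb$. For infinitely many $n$, the set $S_\beta\cap P(x)=D^\beta(S)\cap P(x)$ meets infinitely many cells in $A_n(x)$, whereas $W_\zeta(x)$ includes only finitely many of them. For each such $n$ pick $u_n\in(S_\beta\cap P(x)\cap A_n(x))\setminus W_\zeta(x)$. Applying $(*)$ to $n\mapsto e_x(u_n)$, we find $\xi<\bb$ such that
\begin{equation}\label{acc}
(S_\beta\cap F_\xi(x))\setminus W_\zeta(x)\text{ accumulates at }x.
\end{equation}
By \eqref{mono}, this remains true when $\xi$ is increased.

Since $\bb$ is regular and uncountable, there are $\zeta_0<\zeta_1<\cdots$ below $\bb$ such that \eqref{acc} holds with $\zeta=\zeta_k$ and $\xi=\zeta_{k+1}$, for all $k$ and all $(x,\beta)\in I$. Let $\delta=\sup_k\zeta_k<\bb$. Using \eqref{mono} again, for all $k$ and all $(x,\beta)\in I$ the set
$$R_k(x,\beta)=(S_\beta\cap F_\delta(x))\setminus\bigcup_{l\leq k}W_{\zeta_l}(x)$$
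accumulates at $x$.

We now define $H$. If there is no $\beta$ with $(x,\beta)\in I$, let $H(x)=\emptyset$. Otherwise list these ordinals $\beta$ as $\langle\beta_k:k<\omega\rangle$, each of them infinitely often. Pick $y_k\in R_k(x,\beta_k)\cap B_k(x)$, and let $H(x)=\{y_k:k<\omega\}$. Then:
\begin{enumerate}
\item[(a)] $H(x)\subseteq F_\delta(x)$ for all $x$, so $H$ is a ladder system;
\item[(b)] $H(x)\cap W_{\zeta_l}(x)$ is finite for all $x$ and $l$;
\item[(c)] $S_{\beta+1}\subseteq d_H(S_\beta)$ for all $\beta<\alpha$.
\end{enumerate}
From (c) we get $S_\beta\subseteq d_H^\beta(S)$ for all $\beta\leq\alpha$, by induction. In particular $x^*\in d_H^\alpha(S)$.

It remains to check compatibility. Fix $x\in Z$ and $\gamma<\alpha$. By (a) and induction on $\gamma$ we have $L_H^\gamma(x)\subseteq P(x)$. Now consider a set $V_{\zeta,\eta}(x)$.

Suppose first that $\zeta\geq\delta$. By (a) and \eqref{mono}, there is $m$ with $H(y)\cap B_m(y)\subseteq F_\zeta(y)$ for all $y$. Parts (3) and (2) of Lemma \ref{basic} then give $n$ such that
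$$L_H^\gamma(x)\cap B_n(x)\subseteq M_{F_\zeta,\eta}(x)\subseteq V_{\zeta,\eta}(x).$$

Suppose next that $\zeta<\delta$, say $\zeta\leq\zeta_l$. By (b) and \eqref{mono}, there is $n$ such that $H(x)\cap B_n(x)$ misses $W_\zeta(x)$. Every point of $L_H^\gamma(x)$ other than $x$ lies in the same cell at $x$ as some point of $H(x)$, and $W_\zeta(x)$ is a union of cells at $x$. Therefore
$$L_H^\gamma(x)\cap B_n(x)\subseteq Z\setminus W_\zeta(x)\subseteq V_{\zeta,\eta}(x).$$
So $H$ is compatible with $\mathcal V$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{stat}}]
By Theorem \ref{refine}, $(Z,\tau_{\mathcal V})$ is zero-dimensional and has character at most $\bb$. By Lemma \ref{nocopy}, it has no copy of $\omega^\alpha+1$. If $S\subseteq Z$ is stationary, then $D^\alpha(S)\neq\emptyset$ by Lemma \ref{press}, so $S$ contains a copy of $\omega^\alpha$ by Lemmas \ref{gap} and \ref{lower}. Transfer the topology along $h$.
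\end{proof}

If larger spaces are allowed, a single ladder system suffices, and the number of colors can be arbitrary. The ladder system is obtained by a simple diagonalization in the style of Shelah's black boxes \cite{Shelah}.

\begin{thm}\label{many}
For every infinite cardinal $\kappa$ and every $1<\alpha<\omega_1$ there is a zero-dimensional space $X$ with $|X|=2^\kappa$ and $\chi(X)=\bb$ such that $X\rightarrow(\tp\omega^\alpha)^1_\kappa$ and $X$ has no copy of $\omega^\alpha+1$.
\end{thm}

\begin{proof}
This time let $\lambda=2^\kappa$ and $Z={}^\omega\lambda$. Since $\lambda^\kappa=\lambda$, we can list the subsets of $Z$ of size at most $\kappa$ as $\langle Q_\xi:\xi<\lambda\rangle$, each of them $\lambda$ times. Define a ladder system $F$ as follows. If $Q_{x(n)}$ is included in $A_n(x)$ and has at most one point in each cell at $x$, let $F(x)\cap A_n(x)=Q_{x(n)}$. Otherwise let $F(x)\cap A_n(x)=\emptyset$. Put $\mathcal V_x=\{M_{F,\eta}(x):\eta<\bb\}$ and $X=(Z,\tau_{\mathcal V})$.

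Suppose that $K\subseteq X$ is an $\alpha$-set with top $x$. By Theorem \ref{refine}, it obeys $\mathcal V$ and carries the metric topology. Choosing $x_k\in K^{(\alpha[k])}\cap B_k(x)$ different from $x$, we get a contradiction from Lemma \ref{upper}.

Given $c:Z\rightarrow\kappa$, we construct $x\in Z$ by recursion. Suppose that $s=x\res n$ is known. For $i<\kappa$ let
$$T_i=\{y(n):y\in Z,\ y\res n=s,\ c(y)=i\},$$
and let $J=\{i<\kappa:|T_i|>\kappa\}$. For $i\in J$ choose $y_i$ of color $i$ extending $s$, with the values $y_i(n)$ pairwise distinct. The set $\{y_i(n):i\in J\}\cup\bigcup_{i\notin J}T_i$ has size at most $\kappa$. So we can choose $x(n)$ outside it with $Q_{x(n)}=\{y_i:i\in J\}$. This ensures that $F(x)\cap A_n(x)=\{y_i:i\in J\}$.

At every stage $n$ we have $x(n)\in T_{c(x)}$, and hence $c(x)\in J$. Thus $F(x)\cap A_n(x)$ has a point of color $c(x)$ for every $n$, and $x\in d_F(Y)$, where $Y$ is the class of $x$. By Lemma \ref{levels}, every coloring has a class $Y$ with $d_F^\alpha(Y)\neq\emptyset$. By Lemma \ref{basic}(2), $F$ is compatible with $\mathcal V$, so Lemma \ref{lower} gives $X\rightarrow(\tp\omega^\alpha)^1_\kappa$. Finally, Theorems \ref{refine} and \ref{pump} give $\chi(X)=\bb$.
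\end{proof}

We can now describe every possible behavior of the relation on countable ordinals. Let $o_\kappa(X)$ be the least ordinal $\theta$ with $X\nrightarrow(\tp\theta)^1_\kappa$. The relation then fails for all larger ordinals as well.

\begin{cor}\label{spectrum}
For an infinite cardinal $\kappa$ and a countable ordinal $\theta$, the following are equivalent.
\begin{enumerate}
\item $\theta=o_\kappa(X)$ for some nonempty Hausdorff space $X$.
\item $\theta=\omega^\alpha+1$ for some $\alpha\geq0$, or $\theta=\omega^\alpha$ for some limit ordinal $\alpha$.
\item $\theta=o_\kappa(X)$ for some nonempty zero-dimensional space $X$ with $\chi(X)\leq\bb$ and $|X|\leq2^\kappa$, and with $|X|\leq\aleph_1$ if $\kappa=\omega$.
\end{enumerate}
For nonempty Hausdorff spaces of character less than $\bb$, the countable values of $o_\kappa(X)$ are exactly $2$ and $\omega+1$.
\end{cor}

\begin{proof}
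Assume (1). Then $\theta\geq2$, so $\omega^\alpha\leq\theta<\omega^{\alpha+1}$ for some $\alpha$. Proposition \ref{step} excludes $\theta>\omega^\alpha+1$, and it also excludes $\theta=\omega^\alpha$ when $\alpha$ is a successor. This gives (2).

Assume (2). A singleton realizes $\theta=2$, and a discrete space of size $\kappa^+$ realizes $\theta=\omega+1$. For $\alpha>1$, let $X_\alpha$ be the space of Theorem \ref{main} if $\kappa=\omega$, and that of Theorem \ref{many} otherwise. Then $o_\kappa(X_\alpha)=\omega^\alpha+1$. For limit $\alpha$, let $X$ be the topological sum of the spaces $X_\gamma$ with $1<\gamma<\alpha$. It satisfies the relation for all ordinals below $\omega^\alpha$, and coloring each point by the index of its summand shows that $X\nrightarrow(\tp\omega^\alpha)^1_\kappa$. This gives (3), which clearly implies (1).

The last assertion follows from (2), Theorem \ref{pump} and the first two examples above.
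\end{proof}

For countably many colors, our examples have the least possible size and character. For uncountable $\kappa$ the character in Theorem \ref{many} is still optimal, but we know that the size is optimal only when $2^\kappa=\kappa^+$.

\begin{per}
For uncountable $\kappa$, can the spaces of Theorem \ref{many} be taken of size $\kappa^+$ in ZFC?
\end{per}

\end{document}
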